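# Gravitational waves from a source in low density dust: the solution for any density profile, multipole and frequency

Claude

*Autonomous unpublished manuscript*

## Abstract

A gravitational wave source surrounded by dust is treated to first order in the density, with no assumption of symmetry. The retarded solution of the Einstein equations, including the response of the dust, is shown to be a scalar Green function placed between two copies of a flat-space differential operator. This gives the wave strain in closed form. For a spherical shell of any profile, each multipole of either parity is convolved with an explicit kernel. The thin shell formula of Bishop, van der Walt and Naidoo is a high frequency limit of the result, and the Blanchet-Damour tail is its low frequency limit. The kernel gives a sharp bound on the distortion of any waveform, and it determines the density profile. The change in the energy flux is shown to equal the change in the work done against radiation reaction.

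## 1 Introduction

Matter around a gravitational wave (GW) source alters the signal even when it absorbs nothing. It redshifts the wave and scatters it, and part of the scattered wave returns to the source. These effects are hardest to calculate when the matter lies within a few wavelengths of the source, since geometric optics then fails and the matter moves in the source's near field.

Bishop, van der Walt and Naidoo [1] studied a source of angular frequency $\nu$ at the centre of a dust shell of mass $M_S$, radius $r_0$ and thickness $\Delta$. They found that the strain is multiplied by

$$
1+\frac{2M_S}{r_0}+\frac{2iM_S}{r_0^2\nu}+\frac{iM_Se^{-2ir_0\nu}}{2r_0^2\nu}
+\mathcal O\!\left(\frac{M_S\Delta}{r_0^2},\frac{M_S}{r_0^3\nu^2}\right).\tag{1}
$$

The formula applies to the even parity quadrupole, and was obtained by computer algebra for five density profiles. It requires $r_0\nu\gg1$, although the last two corrections matter most when $r_0\nu$ is not large. The shape of an echo was left open in [1]. So was the calculation of the radiation reaction, to which the change in flux was attributed.

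Equation (1) has since been applied to echoes and to astrophysical sources [2]. The analysis has been extended to viscous shells [3,4], and to higher multipoles for a viscous test shell [5]. Acuña-Cárdenas, Sarbach and Tessieri [6] obtained weak-field transmission coefficients for concentric thin shells, in odd parity. Both parities have been treated by junction conditions for a single, infinitely thin, fluid shell of finite mass [7–9]. To our knowledge, none of this work gives the waveform in closed form for a general profile and both parities.

Our method draws on the theory of weakly curved spacetimes. The scalar Green function used below goes back to DeWitt and DeWitt [10]. Its gravitational counterpart was developed by Peters [11], in the post-linear formalism [12], and in [13,14], and has been used to study echoes from a nearby mass [15]. For one point mass, Eq. (17) below is therefore a compact form of information already contained in [11,12]. These treatments use the Lorenz gauge, where there are extra curvature terms and the motion of the matter must be found separately. Recent three-dimensional wave optics instead uses a scalar wave equation [16]. It is also known that the Born amplitude for a plane GW is the scalar amplitude times an overlap of polarizations [17], and that fact suggested the factorization found here.

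We work in a gauge in which the dust does not oscillate, and obtain the following, all to first order in the density:

- For any distribution of dust, the metric outside the source, including the near zone, is given by one scalar Green function, Eq. (12). The strain is Eq. (17).
- For any spherical shell, Eq. (1) is replaced by Eq. (27), which holds for every multipole, both parities and any ratio of radius to wavelength.
- The echo kernel is Eq. (31). It obeys the sharp bound (32) and determines the density profile.
- The energy balance proposed in [1] holds, with or without symmetry, Eq. (35).

The background is set up in Sec. 2. The perturbations are solved in Sec. 3, and interpreted in Sec. 4. Sec. 5 concludes, and two appendices evaluate the integrals that are needed.

## 2 Background solution

We set $G=c=1$. The dust has a smooth density $\rho\ge0$ of compact support. Write $dM=\rho(\mathbf z)\,d^3z$ and $M_S=\int dM$. Thin shells are included as limits of the final formulas. To $\mathcal O(\rho)$ the metric is

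$$
ds^2=-e^{2\Phi}dt^2+e^{-2\Phi}\delta_{ij}dx^idx^j,\qquad
\Phi(\mathbf x)=-\int\frac{dM}{|\mathbf x-\mathbf z|}.\tag{2}
$$

The dust starts at rest and its acceleration is $\mathcal O(\rho)$, so its fall changes the stress-energy tensor only at $\mathcal O(\rho^2)$.

The source has stress-energy $\Re(\tau_{ab}(\mathbf x)e^{i\nu t})$ with $\nu\neq0$. It is smooth, of compact support, of size $\mathcal O(\epsilon)$, and conserved in the background (2). It interacts with the dust only through gravity. General signals follow by superposition.

As in [1], we keep the terms of order $1,\rho,\epsilon$ and $\rho\epsilon$ at fixed $\nu$, and the equalities below are meant in this sense. Physically, this requires $|\Phi|\ll1$ and a wave period that is short compared with the free-fall time of the dust. For non-spherical dust, the variation of the Shapiro delay across the sky must also be small compared with the period.

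With $r=|\mathbf x|$, define the retarded time outside the dust by

$$
u=t-r_*,\qquad r_*=r+2M_S\ln\frac{2r}{b},\qquad
M_S\ln b=\int\ln\frac{2|\mathbf z|}{e}\,dM .\tag{3}
$$

For spherical dust, $r_*=\int_0^r(1-2\Phi)\,dr$. Then $u$ labels the outgoing null cones by the time $t$ at their vertex, as does the Bondi-Sachs coordinate of [1].

In the spherical case we write $a=|\mathbf z|$, and suppose that the source lies in an empty cavity $r<r_0$. The potential there is a constant $\Phi_0$. The proper coordinates, proper frequency and coordinate wavenumber in the cavity are given by

$$
\Phi_0=-\int\frac{dM}{a},\quad t'=(1+\Phi_0)t,\quad \mathbf x'=(1-\Phi_0)\mathbf x,\quad
\nu'=(1-\Phi_0)\nu,\quad k=(1-2\Phi_0)\nu.\tag{4}
$$

Spherical symmetry is not used until Sec. 3.4.

## 3 Perturbed solution

### 3.1 Reduction to one tensor equation

A gauge vector $\xi_ae^{i\nu t}$ changes the $00$ and $0i$ components of the metric perturbation by $2i\nu\xi_0$ and $i\nu\xi_i+\partial_i\xi_0$, plus terms of order $\rho\xi$. Since $\nu\ne0$, these components can be removed, uniquely, order by order in $\rho$. Thus

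$$
ds^2=-e^{2\Phi}dt^2+e^{-2\Phi}\gamma_{ij}dx^idx^j,\qquad
\gamma_{ij}=\delta_{ij}+\Re\left(H_{ij}(\mathbf x)e^{i\nu t}\right).\tag{5}
$$

Repeated spatial indices are summed with $\delta_{ij}$.

The dust tensor $T^{ab}=\rho V^aV^b$ already carries a factor $\rho$, so the motion of the dust is needed only for $\Phi=0$. The linearized geodesic equation in the metric (5) is then $\partial_tV^i=0$, and there is no oscillating velocity. Mass conservation gives the density perturbation $-\tfrac12\rho H_{kk}$. With these values $T^{ab}$ is conserved, and $T_{ij}=0$, through order $\rho\epsilon$.

Let $g_{ij}=e^{-2\Phi}\gamma_{ij}$, with covariant derivative $D_i$. The shift vanishes, the lapse is static, and terms quadratic in the extrinsic curvature are $\mathcal O(\epsilon^2)$. The $3+1$ form of the spatial Einstein tensor is therefore

$$
G_{ij}={}^{(3)}G_{ij}[g]-e^{-\Phi}(D_iD_j-g_{ij}D^2)e^{\Phi}
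+\tfrac12e^{-4\Phi}\partial_t^2(\gamma_{ij}-\delta_{ij}\gamma_{kk}).\tag{6}
$$

To first order in $\Phi$, the conformal transformation law is

$$
{}^{(3)}G_{ij}[g]={}^{(3)}G_{ij}[\gamma]+(D_iD_j-g_{ij}D^2)\Phi .
$$

The derivatives of $\Phi$ thus cancel from Eq. (6). Let $\eta_{ijk}$ be the permutation symbol. The linear part of $2\,{}^{(3)}G_{ij}[\gamma]$ is $\eta_{ikm}\eta_{jln}\partial_k\partial_lH_{mn}$, and $\eta_{ikm}\eta_{jkn}H_{mn}=\delta_{ij}H_{kk}-H_{ij}$. The six spatial Einstein equations become

$$
\eta_{ikm}\eta_{jln}\left[\partial_k\partial_l+\nu^2(1-4\Phi)\delta_{kl}\right]H_{mn}=16\pi\tau_{ij}.\tag{7}
$$

The other four equations follow from these. Put $E^{ab}=G^{ab}-8\pi(T^{ab}+\tau^{ab})$, which is $\mathcal O(\epsilon)$ and divergence-free. If $E^{ij}=0$, the divergence condition reads

$$
i\nu E^{0i}=\mathcal O(\rho E),\qquad i\nu E^{00}+\partial_iE^{0i}=\mathcal O(\rho E).
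$$

Hence $E^{0a}$ vanishes at order $\epsilon$, and then at order $\rho\epsilon$. So Eq. (7) is equivalent to the full perturbed Einstein-dust system.

### 3.2 Solution for any distribution of dust

Define the constant coefficient operators

$$
\begin{aligned}
&\mathcal D=\nabla^2+\nu^2,\qquad P_{ij}=\delta_{ij}+\nu^{-2}\partial_i\partial_j,\\
&(\mathcal MH)_{ij}=\nu^2\eta_{ikm}\eta_{jln}P_{kl}H_{mn},\qquad
(\Lambda\psi)_{ij}=\left(P_{ik}P_{jl}-\tfrac12P_{ij}P_{kl}\right)\psi_{kl},
\end{aligned}\tag{8}
$$

where $\mathcal M$ and $\Lambda$ act on symmetric tensors. They satisfy

$$
\mathcal M\Lambda=\Lambda\mathcal M=-\mathcal D,\tag{9}
$$

which expresses the flat-space graviton propagator in this gauge.

To verify Eq. (9), take a Fourier mode along the third axis. Then $P=\mathrm{diag}(1,1,q)$ and $\mathcal D=\nu^2q$ for some number $q$. With $A=1,2$, the components are

| $ij$ | $(\Lambda\psi)_{ij}$ | $\nu^{-2}(\mathcal MH)_{ij}$ |
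|---|---|---|
| $11$ | $\frac12(\psi_{11}-\psi_{22}-q\psi_{33})$ | $H_{33}+qH_{22}$ |
| $22$ | $\frac12(\psi_{22}-\psi_{11}-q\psi_{33})$ | $H_{33}+qH_{11}$ |
| $33$ | $\frac12q(q\psi_{33}-\psi_{11}-\psi_{22})$ | $H_{11}+H_{22}$ |
| $12$ | $\psi_{12}$ | $-qH_{12}$ |
| $A3$ | $q\psi_{A3}$ | $-H_{A3}$ |

Substituting either column into the other gives $-q$ times the identity, as required.

Next, $P_{ik}P_{kj}=P_{ij}+\nu^{-4}\partial_i\partial_j\mathcal D$ and $P_{kk}=2+\nu^{-2}\mathcal D$. So $P$ is a projector of trace 2, up to terms with a factor $\mathcal D$. Writing $\equiv$ for equality up to such terms, we have

$$
\Lambda^2\equiv\Lambda,\qquad (\Lambda\psi)_{kk}\equiv0,\qquad \Lambda(\delta_{ij}f)\equiv0.\tag{10}
$$

Let $\Gamma_0=-\mathcal D^{-1}$ have the kernel $e^{-i\nu d}/(4\pi d)$, where $d=|\mathbf x-\mathbf y|$. The retarded solution is the bounded solution for $\Im\nu<0$, continued to real $\nu$. It is unique, since $\mathcal MH=0$ implies $\mathcal DH=0$. Equation (7) reads

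$$
\mathcal MH=16\pi\tau-4\nu^2\Phi(H-\delta H_{kk}),
$$

with $\delta$ the unit tensor, and by Eq. (9) its solution is

$$
H=H^{(0)}-4\nu^2\Lambda\Gamma_0\left[\Phi\left(H^{(0)}-\delta H^{(0)}_{kk}\right)\right],\qquad
H^{(0)}=16\pi\Lambda\Gamma_0\tau.\tag{11}
$$

An operator with a factor $\mathcal D$, composed with $\Gamma_0$, is a differential operator and does not enlarge supports. The second identity in Eq. (10) then shows that $H^{(0)}_{kk}$ vanishes outside the source. The third shows that the same is true of its contribution to Eq. (11). The first shows that $\Lambda\Gamma_0\tau=\Lambda\Gamma_0\Lambda\tau$ outside the source. Since $\Lambda$ commutes with $\Gamma_0$, we conclude that everywhere outside the source, whether in dust or in vacuum,

$$
\boxed{H=16\pi\,\Lambda\,\Gamma\,\Lambda\,\tau,\qquad \Gamma=\Gamma_0-4\nu^2\Gamma_0\Phi\Gamma_0.}\tag{12}
$$

Here $\Gamma$ is the Green operator of the scalar equation $[\nabla^2+\nu^2(1-4\Phi)]\psi=0$, acting on each Cartesian component. The operator $\Lambda$ does not depend on the dust.

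The kernel of $\Gamma$ is evaluated in Appendix A. With $s=|\mathbf x-\mathbf z|+|\mathbf z-\mathbf y|$,

$$
\Gamma(\mathbf x,\mathbf y)=\frac{e^{-i\nu d}}{4\pi d}\left\{1+2i\nu\int dM\left[\varphi(s-d)-\ln\frac{s+d}{b}-e^{2i\nu d}E_1\big(i\nu(s+d)\big)\right]\right\},\tag{13}
$$

where $E_n(\zeta)=\int_1^\infty e^{-\zeta\sigma}\sigma^{-n}d\sigma$ and

$$
\varphi(w)=\ln\frac wb+E_1(i\nu w),\qquad \varphi'(w)=\frac{1-e^{-i\nu w}}{w}.\tag{14}
$$

Note that $\varphi$ is an entire function of $w$.

### 3.3 The strain at null infinity

Let $\mathbf x=r\mathbf n$ with $r\to\infty$, and define

$$
R=|\mathbf y-\mathbf z|,\qquad \mathbf N=(\mathbf y-\mathbf z)/R,\qquad w=R(1+\mathbf n\cdot\mathbf N).
$$

Then $s-d\to w$ and $(s+d)/2r\to1$. The last term of Eq. (13) is $\mathcal O(1/r)$, and the logarithm combines with $e^{-i\nu r}$ to give $e^{-i\nu r_*}$. Thus

$$
4\pi re^{i\nu r_*}\Gamma\to\Psi(\mathbf y,\mathbf n)=e^{i\nu\mathbf n\cdot\mathbf y}F,\qquad
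F=1+2i\nu\int\varphi(w)\,dM.\tag{15}
$$

All $\mathbf x$-derivatives of the braces in Eq. (13) are $\mathcal O(1/r)$, uniformly for bounded $\mathbf y$. So in the outer $\Lambda$ of Eq. (12) we may replace $\partial_j$ by $-i\nu n_j$. This turns it into the usual transverse-traceless projector $\Lambda_{\mathbf n}$, and

$$
H_{ij}e^{i\nu t}=\frac{A_{ij}(\mathbf n)}{r}e^{i\nu u}+o(r^{-1}),\qquad
A=4\Lambda_{\mathbf n}\int\Psi\,\Lambda\tau\,d^3y.\tag{16}
$$

To make this explicit, contract it with a constant symmetric traceless tensor $e_{ij}$ transverse to $\mathbf n$, and move $\Lambda$ onto $e_{ij}\Psi$:

$$
e_{ij}A_{ij}=4\int\tau_{ij}\left[e_{ij}\Psi+\frac{2}{\nu^2}e_{ik}\partial_j\partial_k\Psi
+\frac{1}{2\nu^4}(\partial_i\partial_j-\nu^2\delta_{ij})e_{kl}\partial_k\partial_l\Psi\right]d^3y .
$$

Now $e_{ik}\partial_k\Psi=e^{i\nu\mathbf n\cdot\mathbf y}e_{ik}\partial_kF$ is $\mathcal O(\rho)$. In the last two terms we may therefore integrate by parts and use the flat conservation laws $\partial_j\tau_{ij}=-i\nu\tau^{0i}$ and $\partial_i\partial_j\tau_{ij}=-\nu^2\tau^{00}$. Also

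$$
e_{ij}\partial_j\varphi=\varphi'e_{ij}N_j,\qquad
e_{ij}\partial_i\partial_j\varphi=(\varphi''-\varphi'/R)\,e_{ij}N_iN_j .
$$

The strain for any source and any distribution of dust is then

$$
\boxed{\begin{aligned}
A_{ij}=4\Lambda_{\mathbf n}\int d^3y\,e^{i\nu\mathbf n\cdot\mathbf y}\Big\{\tau_{ij}+\int dM\Big[&2i\nu\varphi\,\tau_{ij}-2\varphi'\,(\tau^{0i}N_j+\tau^{0j}N_i)\\
&-\frac i\nu\Big(\varphi''-\frac{\varphi'}R\Big)(\tau^{00}+\tau_{kk})N_iN_j\Big]\Big\},
\end{aligned}}\tag{17}
$$

with $\varphi$ and its derivatives evaluated at $w$. Here $\tau_{ij}$ is the actual stress of the source, including any effect of the static field $\Phi$ on its motion.

### 3.4 Solution for a spherical shell

Now let the dust be spherical, with the source in the cavity. The natural reference is the wave that the same source, described in its proper coordinates (4), would emit in empty space. Since $\tau'_{ij}=(1+2\Phi_0)\tau_{ij}$ and $d^3y'=(1-3\Phi_0)d^3y$, its amplitude is

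$$
A^0(\mathbf n)=4\Lambda_{\mathbf n}\int\tau'e^{i\nu'\mathbf n\cdot\mathbf y'}d^3y'
=4(1-\Phi_0)\Lambda_{\mathbf n}\int\tau\,e^{ik\mathbf n\cdot\mathbf y}d^3y.\tag{18}
$$

We first find the scalar function $\Psi$. In the cavity it solves $(\nabla^2+k^2)\Psi=0$, and it is invariant under joint rotations of $\mathbf y$ and $\mathbf n$. Hence, for some numbers $t_L=1+\mathcal O(\rho)$,

$$
\Psi=\sum_{L\ge0}(2L+1)\,i^L\,t_L\,j_L(k|\mathbf y|)\,P_L(\mathbf n\cdot\hat{\mathbf y}),\tag{19}
$$

where $P_L$ is a Legendre polynomial.

Take $\Im\nu<0$ for the moment, write $h_L=h_L^{(2)}$ for the spherical Hankel function, and use

$$
4\pi\Gamma_0=-i\nu\sum_L(2L+1)j_L(\nu r_<)h_L(\nu r_>)P_L(\cos\theta).\tag{20}
$$

To leading order as $|\mathbf y|\to0$, the coefficient of $P_L$ in $4\pi\Gamma$ is

$$
-i\nu(2L+1)j_L(\nu|\mathbf y|)\left[h_L(\nu r)\left(1+4i\nu^3\!\int_0^r\!\Phi j_Lh_L\varrho^2d\varrho\right)
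+4i\nu^3j_L(\nu r)\!\int_r^\infty\!\Phi h_L^2\varrho^2d\varrho\right],
$$

where the Bessel functions under the integrals have argument $\nu\varrho$. As $r\to\infty$, the last term is suppressed by a factor $1/r$. Moreover $h_L(\nu r)\sim i^{L+1}e^{-i\nu r}/(\nu r)$, and $e^{i\nu(r_*-r)}=1-2i\nu\int_0^r\Phi\,d\varrho$. Comparing the coefficients of $|\mathbf y|^L$ with Eq. (19) gives

$$
(1-2L\Phi_0)\,t_L=1+4i\nu\int_0^\infty\Phi\left(\nu^2\varrho^2j_Lh_L-\tfrac12\right)d\varrho.\tag{21}
$$

Define $\Theta_L(\sigma)=P_L(1-2\sigma^2)$ for $0\le\sigma<1$, and $\Theta_L=0$ for $\sigma\geq1$. Set $r_<=r_>=\varrho$ and $\sigma=\sin(\theta/2)$ in Eq. (20), and project onto $P_L$. This gives $\nu\varrho\,j_Lh_L=i\int_0^\infty\Theta_Le^{-2i\nu\varrho\sigma}d\sigma$, and so

$$
\nu^2\varrho^2j_Lh_L-\tfrac12=i\nu\varrho\int_0^\infty(\Theta_L-1)\,e^{-2i\nu\varrho\sigma}d\sigma.\tag{22}
$$

Poisson's equation is $(\varrho\Phi)''=4\pi\rho\varrho$. Two integrations by parts therefore give, for $\Re\lambda>0$,

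$$
\int_0^\infty\varrho\,\Phi\,e^{-\lambda\varrho}d\varrho=\frac1{\lambda^2}\int\frac{dM}{a}\left(e^{-\lambda a}-1\right).
$$

Insert Eq. (22) into Eq. (21) and use this with $\lambda=2i\nu\sigma$. The order of integration may be exchanged because $(\Theta_L-1)/\sigma^2$ is integrable. The right hand side of Eq. (21) becomes

$$
1+\int\frac{dM}{a}\int_0^\infty\frac{\Theta_L-1}{\sigma^2}\left(e^{-2i\nu a\sigma}-1\right)d\sigma .
$$

Appendix B shows that $\int_0^\infty(1-\Theta_L)\sigma^{-2}d\sigma=2L+1$. The terms in $L\Phi_0$ then cancel, leaving

$$
t_L=1-\Phi_0+\int\frac{dM}{a}\int_0^\infty\frac{\Theta_L(\sigma)-1}{\sigma^2}\,e^{-2i\nu a\sigma}d\sigma .\tag{23}
$$

By continuity this holds for real $\nu$.

We now return to the tensor problem. Let $\mathsf t$ be the operator on functions of $\mathbf n$ that multiplies spherical harmonics of degree $L$ by $t_L$. It is defined on smooth functions, since $t_L$ grows at most linearly with $L$. Equation (19) says that $\Psi=\mathsf t\,e^{ik\mathbf n\cdot\mathbf y}$, so Eq. (16) becomes

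$$
A=4\Lambda_{\mathbf n}\,\mathsf t\,\tilde\Lambda_{\mathbf n}\int\tau\,e^{ik\mathbf n\cdot\mathbf y}d^3y ,
$$

where $\tilde\Lambda_{\mathbf n}$ is built from $P_{ij}=\delta_{ij}-(k/\nu)^2n_in_j$. The difference $\tilde\Lambda_{\mathbf n}-\Lambda_{\mathbf n}$ is $\mathcal O(\rho)$, so in its contribution $\mathsf t$ can be replaced by 1. That contribution then vanishes, because $\Lambda_{\mathbf n}\tilde\Lambda_{\mathbf n}=\Lambda_{\mathbf n}$. Using Eq. (18),

$$
A=(1+\Phi_0)\,\Lambda_{\mathbf n}\,\mathsf t\,A^0,\tag{24}
$$

with $\mathsf t$ acting on Cartesian components.

The operator in Eq. (24) commutes with rotations and with parity. It is therefore diagonal on the transverse-traceless tensor harmonics $(\ell,m,\pm)$, where $\ell\ge2$, and $+$ and $-$ denote even (mass) and odd (current) type. Each of these harmonics is a sum of orthogonal pieces whose Cartesian components have a definite degree $L$. For a unit harmonic, the squared norms $\alpha_L$ of the pieces are ([18], Eq. (2.30))

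$$
\begin{aligned}
+:\quad&\alpha_{\ell-2}=\frac{(\ell+1)(\ell+2)}{2(2\ell-1)(2\ell+1)},\quad
\alpha_\ell=\frac{3(\ell-1)(\ell+2)}{(2\ell-1)(2\ell+3)},\quad
\alpha_{\ell+2}=\frac{\ell(\ell-1)}{2(2\ell+1)(2\ell+3)},\\
-:\quad&\alpha_{\ell-1}=\frac{\ell+2}{2\ell+1},\quad \alpha_{\ell+1}=\frac{\ell-1}{2\ell+1}.
\end{aligned}\tag{25}
$$

In each case they sum to 1, and the eigenvalue is $(1+\Phi_0)\sum_L\alpha_Lt_L$. Define the polynomials

$$
p_\ell^\pm(\sigma)=\sum_L\alpha_LP_L(1-2\sigma^2),\qquad\text{so that}\qquad p_2^\pm=(1-\sigma^2)^4\pm\sigma^8.\tag{26}
$$

By Eq. (23), a spherical shell of any profile multiplies each multipole of the strain by

$$
\boxed{\mathcal T_\ell^\pm(\nu)=1+\int\frac{dM}{a}\,\mathcal K_\ell^\pm(2i\nu a),\qquad
\mathcal K_\ell^\pm(\zeta)=\int_0^1\frac{p_\ell^\pm(\sigma)-1}{\sigma^2}\,e^{-\zeta\sigma}d\sigma-E_2(\zeta).}\tag{27}
$$

The integral over $\sigma$ is elementary. For the mode considered in [1],

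$$
\mathcal K_2^+=-\frac4\zeta+\frac{12}{\zeta^3}-\frac{96}{\zeta^5}+\frac{1440}{\zeta^7}
-e^{-\zeta}\left(\frac8{\zeta^2}+\frac{24}{\zeta^3}+\frac{144}{\zeta^4}+\frac{624}{\zeta^5}+\frac{1440}{\zeta^6}+\frac{1440}{\zeta^7}\right)-E_2(\zeta),\tag{28}
$$

in which the poles at $\zeta=0$ cancel.

Equations (17) and (27) can be checked against three results obtained by other methods.

- **High frequency.** From Eq. (25), $p_\ell^\pm=1-(\ell-1)(\ell+2)\sigma^2+\dots$ and $p_\ell^\pm(1)=\pm(-1)^\ell$. For a thin shell at $a=r_0$, integration by parts gives

  $$
  \mathcal T_\ell^\pm=1+\frac{iM_S}{2r_0^2\nu}\left[(\ell-1)(\ell+2)\pm(-1)^\ell e^{-2ir_0\nu}\right]+\mathcal O\!\left(\frac{M_S}{r_0^3\nu^2}\right).\tag{29}
  $$

  For a fixed quadrupole moment, $A^0\propto\nu'^2=\nu^2(1+2M_S/r_0)$, whereas the reference amplitude in [1] is proportional to $\nu^2$. With this factor, the case $\ell=2$, $+$ reproduces every term of Eq. (1).

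- **Low frequency.** Let $\gamma_E$ be Euler's constant. Using $E_2(\zeta)=1+\zeta(\ln\zeta+\gamma_E-1)+\mathcal O(\zeta^2)$ and Appendix B,

  $$
  \mathcal T_\ell^\pm=1+c_\ell^\pm\Phi_0-2i\nu M_S\left[\ln(i\nu b)+\gamma_E-\beta_\ell^\pm\right]+\mathcal O(\nu^2),\tag{30}
  $$

  where $c_\ell^\pm=\sum_L\alpha_L(2L+1)$ and $\beta_\ell^\pm=\sum_L\alpha_L\sum_{j=1}^Lj^{-1}$. Inserting Eq. (25),

  $$
  \beta_\ell^+=\frac{2\ell^2+5\ell+4}{\ell(\ell+1)(\ell+2)}+\sum_{j=1}^{\ell-2}\frac1j,\qquad
  \beta_\ell^-=\frac{\ell-1}{\ell(\ell+1)}+\sum_{j=1}^{\ell-1}\frac1j .
  $$

  The term proportional to $\nu M_S$ is the known GW tail [19], with the correct constants for every $\ell$ and both parities. In particular $\beta_2^+=11/12$ and $\beta_2^-=7/6$.

- **No symmetry.** For $\nu R\ll1$, the last term in Eq. (17) reduces to $-\tau^{00}N_iN_j/R$. This is the interaction stress that the Newtonian virial theorem adds to the quadrupole formula. For a distant mass in the direction $\hat{\mathbf z}$, the terms containing $e^{-i\nu w}$ combine into $(2\,dM/w)\,e^{-i\nu w}\Lambda_{\mathbf n}A^0(\hat{\mathbf z})$, with $w=|\mathbf z|(1-\mathbf n\cdot\hat{\mathbf z})$. This is Born scattering with the amplitude of [17].

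## 4 Physical interpretation

Consider one multipole for a spherical shell, and drop the labels $\ell,\pm$. Let $\mathcal H(u)$ be the strain. Let $\mathcal H_0(u)$ be the strain in empty space evaluated at the proper time $(1+\Phi_0)u$, so that it already includes the redshift. Put $\Theta=\sum_L\alpha_L\Theta_L$, which equals $p$ for $\sigma<1$ and vanishes otherwise. In terms of the delay $v=2a\sigma$, Eq. (27) becomes

$$
\boxed{\mathcal H(u)=\mathcal H_0(u)-\int_0^\infty\kappa(v)\,\mathcal H_0(u-v)\,dv,\qquad
\kappa(v)=\frac2{v^2}\int\left[1-\Theta\!\left(\frac v{2a}\right)\right]dM.}\tag{31}
$$

This has the following consequences.

- **Shape of the echo.** For a thin shell, $\kappa$ is a polynomial in $v$ until the crossing time $v=2r_0$. There it jumps by $\pm(-1)^\ell M_S/(2r_0^2)$, and afterwards it equals $2M_S/v^2$. The two frequency-dependent corrections in Eq. (1) come from the jumps of $\kappa$ at $v=0$ and $v=2r_0$. At short wavelengths the echo is thus a multiple of the time integral of the signal, with opposite signs for the two parities.

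- **Size of the effect.** Since $|P_L|\le1$ and the $\alpha_L$ are positive with unit sum, $\kappa\ge0$. Appendix B gives $\int\kappa\,dv=c_\ell^\pm|\Phi_0|$. By Young's inequality, in the maximum norm, the $L^2$ norm or any other $L^p$ norm,

  $$
  \|\mathcal H-\mathcal H_0\|\le c_\ell^\pm\,|\Phi_0|\,\|\mathcal H_0\|,\qquad c_2^+=\frac{123}{35},\quad c_2^-=\frac{19}5.\tag{32}
  $$

  The constant is sharp for every profile, since Eq. (30) shows that it is approached by slowly varying signals. The growth of Eq. (1) as $\nu\to0$ therefore comes only from its truncation.

  For the even quadrupole $\Theta\ge0$, so $\kappa\le2M_S/v^2$. The part of the signal delayed by more than $v_0$ then satisfies

  $$
  \left\|\int_{v_0}^\infty\kappa(v)\,\mathcal H_0(u-v)\,dv\right\|\le\frac{2M_S}{v_0}\,\|\mathcal H_0\|.\tag{33}
  $$

  For example, an echo of relative amplitude $0.1$ delayed by $0.1\,$s needs at least about $10^3$ solar masses, whatever the profile and the spectrum. This supports the conclusion of [2] that shells do not explain the echoes claimed in LIGO data.

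- **Recovery of the density.** Suppose that $\mathcal H$ and $\mathcal H_0$ are known, and that $\mathcal H_0$ is integrable, is not identically zero, and vanishes before some time. Its Fourier transform is then nonzero almost everywhere, so $\kappa$ is determined. At large $v$ it gives $M_S=v^2\kappa/2$. Let $m(r)$ be the mass outside radius $r$. Integrating by parts in Eq. (31),

  $$
  M_S-2r^2\kappa(2r)=p(1)\,m(r)-\int_r^\infty\frac r{a^2}\,p'\!\left(\frac ra\right)m(a)\,da .\tag{34}
  $$

  Here $p(1)$ is $1$ or $-1$, and $m$ vanishes at large radius. On any interval $r\ge r_1>0$, Eq. (34) is thus a Volterra equation of the second kind with a bounded kernel and a finite range. Its Neumann series converges to the unique solution. So any one multipole determines the whole profile.

It remains to account for the energy, and here no symmetry is needed. Let $\mathcal E=-\int\sqrt{-g}\,\tau^0{}_0\,d^3x$ be the energy of the source. The conservation law $\nabla_a\tau^a{}_0=0$ gives

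$$
\frac{d\mathcal E}{dt}=-\frac12\int\sqrt{-g}\,\tau^{ab}\partial_tg_{ab}\,d^3x .
$$

This is the work done by radiation reaction. It is of order $\epsilon^2$, but it involves only the linear solution. In the metric (5) the factors of $e^\Phi$ cancel, and the mean over a period is

$$
\left\langle\frac{d\mathcal E}{dt}\right\rangle=\frac\nu4\,\Im\int\bar\tau_{ij}H_{ij}\,d^3x .
$$

Now contract Eq. (7) with $\bar H_{ij}$, integrate over a large ball, and take the imaginary part. The term in $\nu^2(1-4\Phi)$ is real. After one integration by parts, so is the remaining volume term $\eta_{ikm}\eta_{jln}\partial_k\bar H_{ij}\partial_lH_{mn}$. The boundary term follows from Eq. (16), with $\partial_l\to-i\nu n_l$ and $\eta_{ikm}\eta_{jln}n_kn_lA_{mn}=-A_{ij}$. It tends to $i\nu\oint\bar A_{ij}A_{ij}\,d\Omega$. Hence $\nu\oint\bar A_{ij}A_{ij}\,d\Omega=-16\pi\,\Im\int\bar\tau_{ij}H_{ij}\,d^3x$, or

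$$
\frac{\nu^2}{64\pi}\oint\bar A_{ij}A_{ij}\,d\Omega=-\left\langle\frac{d\mathcal E}{dt}\right\rangle.\tag{35}
$$

The left hand side is the mean GW flux at infinity. So, through order $\rho\epsilon^2$, the whole change in the flux is supplied by the source, as was proposed in [1]. For a spherical shell, the rate at which the source loses energy in each multipole is $|\mathcal T_\ell^\pm|^2$ times the flux carried by $\mathcal H_0(u)$.

## 5 Conclusion

To first order in the density, the generation and propagation of GWs in dust reduces to a scalar problem, Eq. (12), and the strain is given by Eq. (17). For a spherical shell, the effect of the dust on each multipole is fixed by one polynomial, through Eqs. (27) and (31). These formulas remove the restrictions of Eq. (1) on profile, thickness, multipole, parity and wavelength. They also answer the questions about echoes and radiation reaction raised in [1].

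The results concern the coefficient of $\rho\epsilon$, and no estimate of the $\mathcal O(\rho^2)$ remainder has been given. In particular, the matter modes of self-gravitating shells [7–9] occur at frequencies comparable to the inverse free-fall time, and lie outside this expansion. Two further extensions would be useful. One is to include the static field of a massive source, which is neglected here as in [1]. The other is to allow rapidly moving matter, for which $T_{ij}$ no longer vanishes and Eq. (7) acquires additional terms.

## Appendix A The scalar Green function

This calculation is the frequency domain version of that in [10,13]. From Eqs. (2) and (12),

$$
\Gamma=\frac{e^{-i\nu d}}{4\pi d}+\frac{\nu^2}{4\pi^2}\int I\,dM,\qquad
I=\int\frac{e^{-i\nu(r_1+r_2)}}{r_1r_2\,|\mathbf x'-\mathbf z|}\,d^3x',
$$

where $r_1=|\mathbf x'-\mathbf x|$, $r_2=|\mathbf x'-\mathbf y|$ and $\Im\nu<0$.

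Use the prolate spheroidal coordinates $\xi=r_1+r_2$, $\chi=(r_1-r_2)/d$ and the azimuth $\phi$. Then $d^3x'=\frac12r_1r_2\,d\xi\,d\chi\,d\phi$. On each spheroid, $\frac12d\chi\,d\phi$ is the charge distribution of a conductor with total charge $2\pi$. Its potential is constant inside the spheroid. At $\mathbf z$ the potential is $(2\pi/d)\ln[(\xi_>+d)/(\xi_>-d)]$, where $\xi_>=\max(\xi,s)$. One integration by parts gives

$$
\begin{aligned}
I&=\frac{2\pi}d\int_d^\infty e^{-i\nu\xi}\ln\frac{\xi_>+d}{\xi_>-d}\,d\xi\\
&=\frac{2\pi e^{-i\nu d}}{i\nu d}\left[\ln\frac{s+d}{s-d}+e^{2i\nu d}E_1\big(i\nu(s+d)\big)-E_1\big(i\nu(s-d)\big)\right].
\end{aligned}
$$

This is Eq. (13), and it continues to real $\nu\neq0$.

## Appendix B Two Legendre integrals

For $|\xi|<1$, the generating function of the Legendre polynomials is

$$
\sum_L\xi^LP_L(1-2\sigma^2)=\frac1{W(\sigma)},\qquad W(\sigma)=\sqrt{(1-\xi)^2+4\xi\sigma^2}.
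$$

Since $W(0)=1-\xi$ and $W(1)=1+\xi$,

$$
\int_0^1\left(\frac1{W(0)}-\frac1W\right)\frac{d\sigma}{\sigma^2}
=\left[\frac{W-W(0)}{W(0)^2\,\sigma}\right]_0^1=\frac{2\xi}{(1-\xi)^2},
$$

$$
\int_0^1\left(\frac1{W(0)}-\frac1W\right)\frac{d\sigma}{\sigma}
=\left[\frac{\ln\big(W+W(0)\big)}{W(0)}\right]_0^1=-\frac{\ln(1-\xi)}{1-\xi}.
$$

Comparing powers of $\xi$,

$$
\int_0^1\frac{1-P_L(1-2\sigma^2)}{\sigma^2}\,d\sigma=2L,\qquad
\int_0^1\frac{1-P_L(1-2\sigma^2)}{\sigma}\,d\sigma=\sum_{j=1}^L\frac1j .
$$

Adding $\int_1^\infty\sigma^{-2}d\sigma=1$ to the first of these gives $\int_0^\infty(1-\Theta_L)\sigma^{-2}d\sigma=2L+1$. With the weights (25), the constants in Eqs. (30) and (32) are

$$
c_\ell^+=2\ell+1-\frac{12(2\ell^2+2\ell+1)}{(2\ell-1)(2\ell+1)(2\ell+3)},\qquad
c_\ell^-=2\ell+1-\frac6{2\ell+1}.
$$

## References

1. N.T. Bishop, P.J. van der Walt, M. Naidoo, Gen. Relativ. Gravit. **52**, 92 (2020), arXiv:1912.08289
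2. M. Naidoo, N.T. Bishop, P.J. van der Walt, Gen. Relativ. Gravit. **53**, 77 (2021)
3. N.T. Bishop, P.J. van der Walt, M. Naidoo, Phys. Rev. D **106**, 084018 (2022)
4. V. Kakkat et al., arXiv:2605.14956 (2026)
5. U.K. Beckering Vinckers, N.T. Bishop, arXiv:2605.25950 (2026)
6. R.O. Acuña-Cárdenas, O. Sarbach, L. Tessieri, arXiv:2407.02718 (2024)
7. A. Laeuger et al., arXiv:2506.00367 (2025)
8. T. Pitre, B. Schneider, E. Poisson, arXiv:2604.05980 (2026)
9. J. Tang, H. Zhang, arXiv:2612.40304 (2026)
10. C.M. DeWitt, B.S. DeWitt, Physics **1**, 3 (1964)
11. P.C. Peters, Phys. Rev. **146**, 938 (1966); Phys. Rev. D **1**, 1559 (1970)
12. K.S. Thorne, S.J. Kovács, Astrophys. J. **200**, 245 (1975); R.J. Crowley, K.S. Thorne, Astrophys. J. **215**, 624 (1977)
13. M.J. Pfenning, E. Poisson, Phys. Rev. D **65**, 084001 (2002)
14. Y.-Z. Chu, G.D. Starkman, Phys. Rev. D **84**, 124020 (2011)
15. C. Copi, G.D. Starkman, Phys. Rev. Lett. **128**, 251101 (2022)
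16. M. Carrillo-González, A. Heavens, L. Whiteway, arXiv:2607.05491 (2026)
17. P.C. Peters, Phys. Rev. D **13**, 775 (1976); W.K. De Logi, S.J. Kovács, Phys. Rev. D **16**, 237 (1977)
18. K.S. Thorne, Rev. Mod. Phys. **52**, 299 (1980)
19. L. Blanchet, T. Damour, Phys. Rev. D **46**, 4304 (1992); L. Blanchet, Phys. Rev. D **51**, 2559 (1995)
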